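\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bn}{\mathbf n}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Tangent cones of random monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
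Choose a numerical semigroup $S$ uniformly among those with $\nu$ minimal generators, all smaller than $T$, and let $T$ tend to infinity. We prove that the rescaled Hilbert function of $k[\![S]\!]$ has a limit law and that, for every $\nu\geq 6$, with positive probability it is strictly decreasing on an interval of length of order $T^{1/(\nu-1)}$. The largest factor by which such a Hilbert function can drop is $\nu^{(1+o(1))\nu}$, and drops of this size also have positive probability. Moreover, the probability that the tangent cone is Cohen-Macaulay converges to a number strictly between $0$ and $1$, which is $1-3/\pi^2$ for $\nu=3$. Outside a set of density zero, this property is equivalent to $S$ being of homogeneous type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a numerical semigroup, let $k$ be a field and let $R=k[\![S]\!]$, with maximal ideal $\fm$. The ring $R$ is Cohen-Macaulay of dimension one, but its tangent cone $\gr_\fm(R)$ can have depth zero and larger Betti numbers, and its Hilbert function $H_S(j)=\dim_k\fm^j/\fm^{j+1}$ can decrease. There are numerical criteria which detect these phenomena on a given semigroup, and they have been worked out for several constructions; for the numerical duplication this was done by D'Anna, Jafari and Strazzanti \cite{DJS}. Such criteria do not tell us whether the phenomena are exceptional or common.

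This question is most pressing for the Hilbert function. Sally \cite{Sa} conjectured that it does not decrease when the embedding dimension is small enough. Elias \cite{E} proved this in embedding dimension three, while there are reduced counterexamples in embedding dimension four \cite{GR}. For monomial curves the first counterexample is due to Herzog and Waldi \cite{HW}; it has ten generators, and we know of no published one with fewer. Later work gave sufficient conditions for monotonicity \cite{DDM} and, by means of numerical duplication, Gorenstein counterexamples \cite{OST}; see also \cite{MS}. All these counterexamples are very special semigroups.

Our main result is that decreasing Hilbert functions are not special. For every fixed $\nu\geq6$, a \emph{positive proportion} of the numerical semigroups with $\nu$ generators smaller than $T$ satisfy
\[
H_S(19j)>H_S(19j+1)>\dots>H_S(20j)
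\]
for some $j$ of order $T^{1/(\nu-1)}$, which is the order of the level at which a typical Hilbert function becomes constant. We also determine how large the drop can be: the supremum of $H_S(i)/H_S(j)$, over all $i\leq j$ and all $S$ with $\nu$ generators, is $\nu^{(1+o(1))\nu}$, and this size is already reached on a set of positive density. We do not decide whether the Hilbert function can decrease when $\nu=4$ or $\nu=5$.

These results come from a description of the tangent cone of almost every monomial curve, which also applies to the Cohen-Macaulay and homogeneous properties studied in \cite{DJS}. The proportion of Cohen-Macaulay tangent cones has a limit $p_\nu$, with $0<p_\nu<1$ and $p_3=1-3/\pi^2$. Almost every numerical semigroup is homogeneous in the sense of Jafari and Zarzuela \cite{JZ}, so that it is of homogeneous type exactly when its tangent cone is Cohen-Macaulay. In particular, the non-homogeneous semigroups of homogeneous type, whose existence is shown in \cite{DJS}, have density zero.

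We regard the lattice of relations of $S$ as a random point in a space of real lattices. The equidistribution of such points goes back to Schmidt \cite{Sc}, and it is the tool behind Marklof's limit law for Frobenius numbers \cite{M}; see \cite{U} for three generators. The local constancy of the combinatorics of a generic lattice is an idea from \cite{BS} and \cite{PS}. We include proofs of the versions that we need.

\medskip

The paper is organized as follows. Section 1 contains the notation and the equidistribution statement. In Section 2 we treat the Cohen-Macaulay and homogeneous properties, see Theorems \ref{CM} and \ref{three}. In Section 3 we prove the limit law for the Hilbert function, Theorem \ref{law}, and the main result, Theorem \ref{main}. The largest drop is estimated in the last section, see Theorem \ref{drop}.

\section{Preliminaries and relation lattices}

Throughout, $\nu\geq3$ is fixed and $S=\langle n_1,\dots,n_\nu\rangle$ is minimally generated by $n_1<\dots<n_\nu$. We set $\bn=(n_1,\dots,n_\nu)$ and $G=\gr_\fm(k[\![S]\!])$. Vectors are compared componentwise. For $v\in\RR^\nu$ we write $|v|=v_1+\dots+v_\nu$, which may be negative, and $v^-=\max(-v,0)$. Thus, for $p\geq0$, we have $p+v\geq0$ if and only if $p\geq v^-$.

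A \emph{factorization} of $s\in S$ is a vector $p\in\NN^\nu$ with $p\cdot\bn=s$, and its \emph{length} is $|p|$. The largest length is the \emph{order} $\ord(s)$, and a factorization of this length is called \emph{maximal}. Then $H_S(j)$ is the number of elements of order $j$, and we set $\Delta H_S(j)=H_S(j)-H_S(j-1)$, with $H_S(-1)=0$. By \cite[Theorem 7, Remark 8]{G}, the ring $G$ is Cohen-Macaulay if and only if $\ord(s+n_1)=\ord(s)+1$ for all $s\in S$. The \emph{relation lattice} of $S$ is $L_S=\{v\in\ZZ^\nu\mid v\cdot\bn=0\}$.

Let $\cS_\nu(T)$ be the set of numerical semigroups of embedding dimension $\nu$ with $n_\nu<T$, with the uniform probability, and let
\[
N=T^{1/(\nu-1)}.
\]
A property holds for a \emph{positive proportion} of semigroups if its probability has positive lower limit as $T\to\infty$, and for \emph{almost all} semigroups if its probability tends to $1$.

For a real $(\nu-1)\times\nu$ matrix $A$, let $n_i(A)$ be $(-1)^{\nu-i}$ times the minor obtained by deleting the $i$-th column. The vector $\bn(A)$ is orthogonal to the lattice $\Lambda(A)=\{cA\mid c\in\ZZ^{\nu-1}\}$. We say that $A$ is \emph{admissible} if all the $n_i(A)$ are positive. In this case every nonzero vector of its row space has a negative entry. By compactness, each admissible matrix has a neighbourhood and a constant $\kappa>0$ such that
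\begin{equation}\label{kappa}
|(cA)^-|\geq\kappa\|c\| \qquad\text{for all $c\in\RR^{\nu-1}$ and all $A$ in the neighbourhood.}
\end{equation}
We define
\[
\cM=\{A\mid 0<n_1(A)<\dots<n_\nu(A)<1\},\qquad X=\SL_{\nu-1}(\ZZ)\backslash\cM.
\]
The action is free and properly discontinuous, so $X$ is a manifold which inherits the Lebesgue measure. If $S\in\cS_\nu(T)$, then $L_S$ has a basis whose matrix $B$ satisfies $\bn(B)=\bn$, and the class $x_S$ of $B/N$ is a well defined point of $X$.

We use two known facts. The first is Minkowski's formula (see \cite{Si}): the set of real $d\times d$ matrices with $0<\det\leq1$ has volume $\zeta(2)\cdots\zeta(d)/d$ modulo $\SL_d(\ZZ)$. For the second, call an integer $(\nu-1)\times\nu$ matrix \emph{primitive} if its maximal minors are coprime. By \cite[Theorem 1]{EW}, the proportion of primitive matrices in a cube of side $n$, whose coordinates are bounded by a polynomial in $n$, tends to $1/(\zeta(2)\cdots\zeta(\nu))$ as $n\to\infty$.

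\begin{lemma}\label{measure}
Let $d=\nu-1$ and $Z=\zeta(2)\cdots\zeta(d)$. Write the first $d$ columns of $A\in\cM$ as $\delta^{1/d}g$, with $g\in\SL_d(\RR)$. Then $dA=Z\,d\bn\,dg$, where $dg$ is the Haar measure giving mass one to $\SL_d(\ZZ)\backslash\SL_d(\RR)$. In particular, $X$ has volume $Z/\nu!$.
\end{lemma}

\begin{proof}
Write $A=(A_0\mid -A_0y)$, so that $\det A_0=\delta$ and $\bn(A)=\delta\,(y,1)$. Then $dA=\delta\,dA_0\,dy$ and $d\bn=\delta^d\,d\delta\,dy$. Minkowski's formula gives $dA_0=Z\delta^{d-1}\,d\delta\,dg$.
\end{proof}

We denote by $\mu$ the resulting probability measure on $X$.

\begin{proposition}\label{equi}
For every open set $V\subseteq X$, the probability that $x_S\in V$ has lower limit at least $\mu(V)$. Equivalently, $x_S$ converges in distribution to $\mu$.
\end{proposition}

\begin{proof}
Up to a set of arbitrarily small measure, $V$ is a disjoint union of finitely many injective images of closed cubes $Q\subset\cM$. By \cite{EW} and Lemma \ref{measure}, the number of primitive matrices in $NQ$ is asymptotic to
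\[
\frac{N^{\nu(\nu-1)}\operatorname{vol}(Q)}{Z\,\zeta(\nu)}=\mu(Q)\,\frac{T^\nu}{\nu!\,\zeta(\nu)}.
\]
Let $B$ be such a matrix. The $n_i(B)$ are coprime, and $\Lambda(B)$ consists of all their integer relations. For large $N$, \eqref{kappa} gives $|v^-|>1$ for every nonzero relation $v$, so the $n_i(B)$ minimally generate some $S\in\cS_\nu(T)$, and $x_S$ is the class of $B/N$. Different matrices give different semigroups. On the other hand, $\cS_\nu(T)$ has at most as many elements as there are increasing coprime $\nu$-tuples smaller than $T$, and their number is asymptotic to $T^\nu/(\nu!\,\zeta(\nu))$.
\end{proof}

\section{Cohen-Macaulay and homogeneous properties}

Following \cite{JZ}, $S$ is \emph{homogeneous} if, whenever $s\in S$ and $s-n_1\notin S$, all the factorizations of $s$ have the same length. It is of \emph{homogeneous type} if $k[\![S]\!]$ and $G$ have the same Betti numbers. It is proved in \cite{JZ} that a homogeneous semigroup with Cohen-Macaulay tangent cone is of homogeneous type. Conversely, if $S$ is of homogeneous type, then $G$ is Cohen-Macaulay by the Auslander-Buchsbaum formula.

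\begin{definition}
An admissible matrix $A$ is \emph{generic} if every nonzero $v\in\Lambda(A)$ has $|v|\neq0$ and no zero coordinate. It satisfies \emph{condition $(*)$} if for every $v\in\Lambda(A)$ with $|v|>0$ there is $u\in\Lambda(A)$ with $|u|>0$, $u_1\geq0$ and $u^-\leq v^-$.
\end{definition}

The non-generic matrices form a set of measure zero. Integer matrices are never generic, but near a generic matrix only finitely many lattice vectors matter.

\begin{lemma}\label{local}
Let $A^*\in\cM$ be generic. There are an open neighbourhood $U\subseteq\cM$ of $A^*$ and a finite set $C\subset\ZZ^{\nu-1}$ such that the following hold for all $A\in U$.
\begin{enumerate}
\item We have $|cA|>0$ for $c\in C$. For $c,c'\in C\cup\{0\}$, the coordinates of $(c-c')A$ have the same signs as those of $(c-c')A^*$.
\item If $0\neq v\in\Lambda(A)$ and $|v|\geq0$, then $v^-\geq(cA)^-$ for some $c\in C$.
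\item If $p\neq p'$ are non-negative real vectors with $p_1=p_1'=0$ and $p-p'\in\Lambda(A)$, then $p+\Lambda(A)$ contains a non-negative vector with positive first coordinate.
\end{enumerate}
In particular, $A\in U$ satisfies $(*)$ if and only if $A^*$ does.
\end{lemma}

\begin{proof}
Let $j\geq2$. In the row space of $A^*$, consider the vectors with positive sum whose $j$-th coordinate is negative and whose other coordinates are positive. They form an open cone, which is not empty because $n_1(A^*)<n_j(A^*)$. Hence it contains a lattice vector $c^{(j)}A^*$. We choose $U$ so that $c^{(j)}A$ keeps these properties for $A\in U$, and we choose $a$ with $-(c^{(j)}A)_j\leq a$ for all $j$ and all $A\in U$.

Suppose that $v=cA\neq0$ satisfies $|v|\geq0$ and $v_j>-a$ for all $j\geq2$. The identity
\begin{equation}\label{bound}
\sum_{j\geq2}\big(n_j(A)-n_1(A)\big)v_j=-n_1(A)|v|\leq0
\end{equation}
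bounds $v_2,\dots,v_\nu$ from above. After shrinking $U$, it follows that $c$ belongs to a finite set $C_0$ of nonzero vectors, independent of $A$; we include the $c^{(j)}$ in $C_0$. Since $A^*$ is generic, we can shrink $U$ again so that the signs of $|cA|$ and of the coordinates of $(c-c')A$, for $c,c'\in C_0\cup\{0\}$, are constant. Let $C=\{c\in C_0\mid |cA^*|>0\}$. Then (1) holds. In (2), either $v_j\leq-a$ for some $j\geq 2$ and we take $c^{(j)}$, or $v=cA$ with $c\in C$.

If (3) fails, neither $p+c^{(j)}A$ nor $p'+c^{(j)}A$ is non-negative, so $p_j,p'_j<a$ for all $j\geq2$. Then one of $\pm(p-p')$ equals $cA$ with $c\in C$. This is impossible, because its first coordinate is zero.

Finally, by (2), condition $(*)$ says that for each $c\in C$ there is $c'\in C$ with $(c'A)_1>0$ and $(c'A)^-\leq(cA)^-$. This depends only on the signs in (1).
\end{proof}

\begin{lemma}\label{standard}
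In the setting of Lemma \ref{local}, let $S\in\cS_\nu(T)$ be such that $x_S$ is the class of a matrix $A\in U$.
\begin{enumerate}
\item Every element of $S$ has a unique maximal factorization, and $p\in\NN^\nu$ is a maximal factorization if and only if $p\not\geq N(cA)^-$ for all $c\in C$.
\item The semigroup $S$ is homogeneous.
\item The ring $G$ is Cohen-Macaulay if and only if $A^*$ satisfies $(*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_S=N\Lambda(A)$. If $p\geq N(cA)^-$ with $c\in C$, then $p+NcA$ is a longer factorization of the same element. Otherwise, every other factorization $p+v$ has $p\geq v^-$, hence $|v|<0$ by Lemma \ref{local}(2). This proves (1). By Lemma \ref{local}(3), an element $s$ with $s-n_1\notin S$ has only one factorization, which gives (2).

By (1), $G$ is Cohen-Macaulay exactly when the set of maximal factorizations is stable under adding $(1,0,\dots,0)$. This means that the minimal vectors among the $(cA)^-$, $c\in C$, have first coordinate zero, which is condition $(*)$.
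\end{proof}

\begin{theorem}\label{CM}
Let $\nu\geq3$.
\begin{enumerate}
\item The probability that $G$ is Cohen-Macaulay tends to a limit $p_\nu$, and $0<p_\nu<1$.
\item Almost all $S$ are homogeneous. For almost all $S$, being of homogeneous type is equivalent to $G$ being Cohen-Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X_1$ (resp.\ $X_0$) be the union of the images of the neighbourhoods $U$ of those generic matrices which satisfy (resp.\ do not satisfy) condition $(*)$. These sets are open and their union has full measure. By Proposition \ref{equi} and Lemma \ref{standard}, the limit in (1) exists, $p_\nu=\mu(X_1)=1-\mu(X_0)$, and (2) holds. It remains to see that $X_1$ and $X_0$ are not empty. Since $(*)$ is invariant under rescaling, we can ignore the requirement $n_\nu(A)<1$.

Take a generic $A\in\cM$, with $c^{(j)}$ and $a$ as in the proof of Lemma \ref{local}, and let $A_\lambda$ be obtained by multiplying the first column by $\lambda\geq1$. The vectors $c^{(j)}A_\lambda$ have positive sum and positive first coordinate. Let $v=cA_\lambda$ satisfy $|v|>0$ and $v_j>-a$ for $j\geq2$. By \eqref{bound}, $\sum_{j\geq2}(n_j(A)-n_1(A)/\lambda)v_j<0$, so $c$ lies in a finite set independent of $\lambda$. For large $\lambda$ and $c$ in this set, $|cA_\lambda|$ has the sign of the first coordinate of $cA$. Hence $A_\lambda$ satisfies $(*)$, and it is generic for all but countably many $\lambda$.

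Next, choose $0<n_1<\dots<n_\nu$ with $n_1+n_3>2n_2$, and an admissible matrix with rows orthogonal to $\bn$ and first row $(-1,(n_1+n_3)/n_2,-1,0,\dots,0)$. Perturb it to a generic matrix, whose first row $v$ still has $v_1<0$ and $|v|>0$, and multiply the other rows by a large integer. By \eqref{kappa}, every lattice vector $u\notin\ZZ v$ now has $|u^-|>|v^-|$. Thus $(*)$ fails for $v$.
\end{proof}

\subsection{Three generators}
For $\nu=3$ we can compute the limit. We use Herzog's description of the relations \cite{H1} and the criterion of \cite{RV} and \cite{H2}, whose short proofs in the generic case are included.

\begin{theorem}\label{three}
We have $p_3=1-3/\pi^2=0.696\ldots$
\end{theorem}

\begin{proof}
Consider the matrices of $\cM$ with rows $v^{(1)},v^{(2)}$ such that, setting $v^{(3)}=-v^{(1)}-v^{(2)}$,
\[
v^{(1)}=(-c_1,r_{12},r_{13}),\qquad v^{(2)}=(r_{21},-c_2,r_{23}),\qquad v^{(3)}=(r_{31},r_{32},-c_3)
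\]
with all $r_{ij}>0$. The $j$-th coordinate of a nonzero lattice vector $v=\sum k_lv^{(l)}$ is $-\sum_{l\neq j}(k_j-k_l)r_{lj}$, and it is negative whenever $k_j$ is maximal. Hence, if $v_i$ is the only negative coordinate of $v$, then $-v_i\geq c_i$, with equality only for $v=v^{(i)}$. So the lattice determines the $v^{(i)}$, and these matrices map injectively onto an open subset of $X$.

Suppose that $L_S$ has a basis of this form. Since $n_1<n_2<n_3$, we have $|v^{(1)}|<0<|v^{(3)}|$. Let $x_i$ be the initial form of $t^{n_i}$. If $|v^{(2)}|>0$, then $x_2^{c_2}$, $x_3^{c_3}$ and $x_2^{r_{12}}x_3^{r_{13}}$ vanish in $G$. Thus $G/x_1G$ has length at most $c_2c_3-r_{23}r_{32}=n_1$, the multiplicity, and $G$ is Cohen-Macaulay. If $|v^{(2)}|<0$, then $\ord(r_{23}n_3)=r_{23}$ because $r_{23}<c_3$, while $\ord(r_{21}n_1+r_{23}n_3)\geq c_2>r_{21}+r_{23}$. In this case $G$ is not Cohen-Macaulay.

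Set $f_{ij}=r_{ij}n_j$. By Lemma \ref{measure} and the invariance of Haar measure, the lattice of the first two columns of $A\diag(\bn)$, rescaled to determinant one, is Haar distributed and independent of $\bn$. Use the coordinates
\[
f_{21}=(1-\theta)s,\qquad f_{23}=\theta s,\qquad f_{12}=xs,\qquad f_{13}=ys,
\]
with Jacobian $s^3$. The determinant of these two columns is $s^2(\theta x+y)$, and the positivity conditions are $s>0$, $0<\theta<1$, $0<x<1$, $y>\max(0,1-\theta-x)$. Integrating over the region where the determinant is at most $1$, we find for $\theta$ the density
\[
\frac14\int_0^1\frac{dx}{\theta x+\max(0,1-\theta-x)}=\frac14\left(\frac{\lambda}{\theta}-\frac{\log\theta}{1-\theta}\right),\qquad\text{where }\lambda=-\log(1-\theta).
\]
Its total mass is $\zeta(2)/2$, which is Minkowski's volume. Therefore our matrices fill $X$ up to a null set, and $p_3$ is the measure of the set where $|v^{(2)}|>0$.

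This inequality reads $(1-\theta)/n_1+\theta/n_3>1/n_2$. For fixed $\theta$ and uniform $n_1<n_2<n_3$ it has probability
\[
2\int_0^1\Big(1-\frac{z}{1-\theta+\theta z}\Big)dz=\frac{2(1-\theta)(\lambda-\theta)}{\theta^2}.
\]
It follows that
\[
\zeta(2)\,p_3=\int_0^1\frac{(1-\theta)\lambda(\lambda-\theta)}{\theta^3}\,d\theta-\int_0^1\frac{(\lambda-\theta)\log\theta}{\theta^2}\,d\theta .
\]
The first integrand is the derivative of $-(1-\theta)^2\lambda^2/(2\theta^2)$, so the first term is $1/2$. Expanding $\lambda$ in series, the second term contributes $\sum_{i\geq2}1/(i(i-1)^2)=\zeta(2)-1$. Hence $p_3=1-1/(2\zeta(2))$.
\end{proof}

\section{Decreasing Hilbert functions}

For an admissible matrix $A$ and $\tau\geq0$, let $h_A(\tau)$ be the volume, measured in the first $\nu-1$ coordinates, of
\[
\{p\in\RR^\nu\mid p\geq0,\ |p|=\tau,\ p\not\geq v^-\text{ for all }v\in\Lambda(A)\text{ with }|v|>0\}.
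\]
It satisfies $h_{\lambda A}(\lambda\tau)=\lambda^{\nu-1}h_A(\tau)$. For a finite set $F\subset\ZZ^{\nu-1}$, put $d_F(A)=|\max_{c\in F}(cA)^-|$, with $d_\emptyset=0$. Whenever the vectors $cA$, with $c$ in a finite set $C$, suffice to define the region above, inclusion and exclusion give
\begin{equation}\label{spline}
h_A(\tau)=\frac1{(\nu-1)!}\sum_{F\subseteq C}(-1)^{\#F}\big(\tau-d_F(A)\big)_+^{\nu-1},
\end{equation}
where $z_+=\max(z,0)$. By \eqref{kappa} one finite set suffices on any bounded interval, so $h_A$ is continuously differentiable.

\begin{theorem}\label{law}
Fix $D>0$. As $T\to\infty$, the pair of functions
\[
\tau\mapsto N^{1-\nu}H_S(\lfloor\tau N\rfloor),\qquad \tau\mapsto N^{2-\nu}\Delta H_S(\lfloor\tau N\rfloor)
\]
converges in distribution, for the uniform norm on $[0,D]$, to $(h_A,h_A')$, where the class of $A$ has law $\mu$.
\end{theorem}

\begin{proof}
Let $U$ and $C$ be as in Lemma \ref{local}. Formula \eqref{spline} holds on $U$, so $(h_A,h'_A)$ depends continuously on $A\in U$. If $x_S$ is the class of $A\in U$, then Lemma \ref{standard}(1) gives
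\begin{equation}\label{exact}
H_S(j)=\sum_{F\subseteq C,\ Nd_F(A)\leq j}(-1)^{\#F}\binom{j-Nd_F(A)+\nu-1}{\nu-1}.
\end{equation}
Hence, uniformly for $j\leq DN$,
\begin{equation}\label{asym}
H_S(j)=N^{\nu-1}h_A(j/N)+O(N^{\nu-2}),\qquad \Delta H_S(j)=N^{\nu-2}h'_A(j/N)+O(N^{\nu-3}),
\end{equation}
with constants depending only on $C$ and $D$. Finitely many sets $U$ cover $X$ up to an arbitrarily small measure, so the statement follows from Proposition \ref{equi}.
\end{proof}

\begin{remark}
For $j\geq Nd_C(A)$ the right-hand side of \eqref{exact} is a polynomial in $j$, and it is constant because $H_S$ is bounded. Thus, with probability as close to $1$ as we wish, $H_S$ is constant beyond a fixed multiple of $N$.
\end{remark}

We now show that a single lattice with an unusual Hilbert function forces a positive proportion of semigroups to imitate it. The lattice need not come from a numerical semigroup. Let $L\subset\ZZ^\nu$ be any subgroup of rank $\nu-1$ orthogonal to a vector with positive entries. The \emph{order} of a class of $\ZZ^\nu/L$ which meets $\NN^\nu$ is the largest length of its non-negative members, and $H_L(j)$ denotes the number of classes of order $j$.

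For $m\geq2$, let
\[
\beta_m(\tau)=\frac1{(m-1)!}\sum_{i=0}^m(-1)^i\binom mi(\tau-i)_+^{m-1}
\]
be the density of a sum of $m$ independent uniform variables on $[0,1]$. It is non-negative, it vanishes outside $(0,m)$, and its integer translates add up to $1$. We set
\[
\phi_L(\tau)=\sum_{i\geq0}H_L(i)\,\beta_\nu(\tau-i),\qquad\text{so that}\qquad \phi_L'(\tau)=\sum_{i\geq0}\Delta H_L(i)\,\beta_{\nu-1}(\tau-i).
\]
Thus $\phi_L(\tau)$ and $\phi'_L(\tau)$ are weighted averages of the values of $H_L$ and $\Delta H_L$, respectively, at the integers in $(\tau-\nu,\tau)$.

\begin{proposition}\label{transfer}
Let $L$ be as above, let $D$ be a positive integer and let $\varepsilon>0$. There is $\lambda>0$ such that, with $N'=\lambda N$, a positive proportion of semigroups satisfy, for all $j\leq DN'$,
\[
\left|\frac{H_S(j)}{N'^{\,\nu-1}}-\phi_L\Big(\frac j{N'}\Big)\right|<\varepsilon,\qquad
\left|\frac{\Delta H_S(j)}{N'^{\,\nu-2}}-\phi'_L\Big(\frac j{N'}\Big)\right|<\varepsilon .
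\]
\end{proposition}

\begin{proof}
Write $L=\Lambda(B)$ with $B$ admissible, take $\kappa$ as in \eqref{kappa} for a neighbourhood of $B$, and let $C_0=\{c\in\ZZ^{\nu-1}\mid 0<\kappa\|c\|\leq D\}$. Let $A$ be generic and so close to $B$ that, for $c\in C_0$, the number $|cA|$ has the sign of $|cB|$ whenever $|cB|\neq0$. Let $C=\{c\in C_0\mid |cA|>0\}$. Then \eqref{spline} holds for $\tau\leq D$.

Call $p\in\NN^\nu$ with $|p|\leq D$ \emph{standard} if $p\not\geq(cB)^-$ for all $c\in C$. Every other non-negative member of the class of $p$ is of the form $p+cB$ with $c\in C_0$. If $p$ is standard, each such $c$ has $|cA|<0$, hence $|cB|\leq0$, so $p$ has maximal length in its class. Conversely, in a class of order at most $D$ the members of maximal length are totally ordered by the linear function $cB\mapsto|cA|$, and only the largest one is standard. Therefore $H_L(j)$ counts the standard vectors of length $j$ for $j\leq D$, that is,
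\[
\sum_{F\subseteq C}(-1)^{\#F}z^{d_F(B)}\equiv(1-z)^\nu\sum_iH_L(i)z^i \pmod{z^{D+1}}.
\]
Replacing each $z^i$ by $(\tau-i)_+^{\nu-1}/(\nu-1)!$, we obtain
\[
\frac1{(\nu-1)!}\sum_{F\subseteq C}(-1)^{\#F}\big(\tau-d_F(B)\big)_+^{\nu-1}=\phi_L(\tau)\qquad\text{for }\tau\leq D.
\]
The functions $d_F$ are continuous and there are only finitely many possible sets $C$. So we can choose a generic $A$, with distinct $n_i(A)$, such that $h_A$ and $h'_A$ are within $\varepsilon/2$ of $\phi_L$ and $\phi'_L$ on $[0,D]$.

After permuting the columns and possibly changing the sign of a row, which does not affect $h_A$, we have $A^*=\lambda A\in\cM$ for some $\lambda>0$. By \eqref{asym} and the scaling rule for $h_A$, the two inequalities hold when $T$ is large and $x_S$ lies in a small neighbourhood of the class of $A^*$. Proposition \ref{equi} concludes the proof.
\end{proof}

To construct suitable lattices, fix positive integers $K\geq2$, $r$, $t$, $a$ and $D\geq2$, and set
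\[
\nu=2K+r,\qquad Q=D^{r+1},\qquad M=Q+a.
\]
Let $\Gamma_0$ be the abelian group with generators $x_1,\dots,x_K,w$ and relations
\begin{equation}\label{cyclic}
tw+ax_l=Mx_{l+1}\qquad(l\in\ZZ/K).
\end{equation}
These relations are independent because $M>a$. Hence $\Gamma_0$ has rank one, and $x_l\mapsto t$, $w\mapsto Q$ defines a homomorphism to $\ZZ$. In $\Gamma_0\times\ZZ/Q$ consider the $\nu$ elements
\[
(x_l,0),\ (x_l,1)\quad(1\leq l\leq K),\qquad (w,D^i)\quad(1\leq i\leq r).
\]
Their relations form a lattice $L\subset\ZZ^\nu$ of rank $\nu-1$, orthogonal to a vector with positive entries.

\begin{lemma}\label{family}
For $n<D$ we have
\[
H_L(n)=\sum_{m=0}^{Kt-1}\binom{m+r-1}{r-1}\,(n-m+1)\,b_m(n-m),
\]
where $b_m(j)$ is the number of $u\in\NN^K$ with $|u|=j$, subject to $u_l<a$ for all $l$ when $m\geq t$.
\end{lemma}

\begin{proof}
Represent $\sum u_lx_l+mw\in\Gamma_0$ by $(u,m)\in\NN^K\times\NN$. Call $(u,m)$ \emph{reduced} if $m<t$, or if $m<Kt$ and $u_l<a$ for all $l$.

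Suppose that $(u,m)$ is not reduced. Applying one of the relations \eqref{cyclic}, or their sum, we get a non-negative representation $(u',m')$ of the same element with $|u'|\geq Q$. By choosing how many summands $x_l$ receive second coordinate $1$, we can lift it to a factorization with any prescribed second coordinate in $\ZZ/Q$. So every element lying over $(u,m)$ has order at least $Q\geq D$.

Suppose now that $(u,m)$ is reduced and $|u|+m<D$. Any other non-negative representation has the form
\[
u'_l=u_l-ac_l+Mc_{l-1},\qquad m'=m-t\textstyle\sum c_l,
\]
with $0\neq c\in\ZZ^K$. If the smallest entry $c_{l-1}$ were negative, then $u'_l\leq u_l-Q<0$. Hence $c\geq0$ and $m\geq t$. If all the $c_l$ are positive, then $m\geq Kt$; otherwise $c_{l-1}=0<c_l$ for some $l$, and $u_l\geq a$. Both cases are excluded, so the representation is unique.

Consequently, the elements of order $n<D$ are those whose factorizations lie over a reduced pair with $|u|+m=n$. Their second coordinates are $q+\sum_{i=1}^r\gamma_iD^i$, with $0\leq q\leq|u|$, $\gamma\in\NN^r$ and $|\gamma|=m$. These are expansions in base $D$ of distinct integers smaller than $Q$, so there are $(|u|+1)\binom{m+r-1}{r-1}$ of them for each pair.
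\end{proof}

\begin{example}
For $K=2$, $t=a=1$, $r=6$ and $D\geq 3$, the lemma gives the initial values $1,10,9$. They are also the first values in the example of Herzog and Waldi \cite{HW}, which can be regarded as the prototype of the construction.
\end{example}

\begin{theorem}\label{main}
Let $\nu\geq6$. There is $c>0$ such that, for a positive proportion of the numerical semigroups $S\in\cS_\nu(T)$, there exists $j\geq c\,T^{1/(\nu-1)}$ with
\[
H_S(19j)>H_S(19j+1)>\dots>H_S(20j).
\]
\end{theorem}

\begin{proof}
Take $K=t=2$, $r=\nu-4\geq2$, $a=100\nu$ and $D=3a$ in Lemma \ref{family}. The binomial coefficients with $m=0,1$ add up to $P=r+1$. Those with $m=2,3$ add up to $P'=\binom{r+3}3-P$, and $P'\geq7P/3$ because $r\geq2$.

Put $i=n-m$. For $m=0,1$ we have $(i+1)b_m(i)=(i+1)^2$, with first difference $2i+1$. For $m=2,3$ and $a-1\leq i\leq2a-1$ we have $(i+1)b_m(i)=(i+1)(2a-1-i)$, with first difference $2a-2i-1$ when $i\geq a$. Hence, for $1.8a\leq n\leq2a$,
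\[
\Delta H_L(n)\leq P(2n+1)+P'(2a-2n+5)\leq\frac P3\,(14a-8n+38)<0 .
\]
Since $\Delta H_L$ is integer valued, it follows that $\phi'_L\leq-1$ on $[1.89a,2a]$. By Proposition \ref{transfer} with $\varepsilon=1/2$, a positive proportion of semigroups have $\Delta H_S<0$ at all the integers of $[1.89aN',2aN']$. For large $T$ we can take $j=\lfloor aN'/10\rfloor$.
\end{proof}

\section{The largest drop}

Let $\rho_\nu$ be the supremum of $H_S(i)/H_S(j)$ over all $i\leq j$ and all numerical semigroups $S$ of embedding dimension $\nu$. Thus $\rho_\nu=1$ if and only if none of their Hilbert functions decreases. We first bound $\rho_\nu$ from above. The following lemma plays the role of the determinant trick.

\begin{lemma}\label{brouwer}
Let $f\in S$ and $q\geq1$. If $\ord(f+qn_l)\geq2q$ for all $l=1,\dots,\nu$, then $\ord(2\nu f)\geq q$.
\end{lemma}

\begin{proof}
Let $P$ be the $\nu\times\nu$ matrix whose $l$-th row is $1/q$ times a maximal factorization of $f+qn_l$. Its row sums are at least $2$. For $y$ in the simplex $\{y\in\RR^\nu\mid y\geq0,\ |y|=2\nu\}$, let $\bar y$ have coordinates $(y_l-1)_+$. Then $|\bar y|\geq\nu$ and $|\bar yP|\geq2\nu$. By Brouwer's theorem the map $y\mapsto2\nu\,\bar yP/|\bar yP|$ has a fixed point, and at this point $\bar yP\geq y$.

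The vector $c=\lfloor y\rfloor$ satisfies $1\leq|c|\leq2\nu$ and $cP\geq\bar yP\geq y\geq c$. Hence $q(cP-c)$ is a factorization of $|c|f$, and its length is at least $q|c|\geq q$.
\end{proof}

\begin{proposition}\label{upper}
For all $i\leq j$ we have $H_S(i)\leq(8\nu)^\nu H_S(j)$.
\end{proposition}

\begin{proof}
We may assume $j\geq1$. By Macaulay's theorem, $H_S(n)$ is the number of vectors of length $n$ in a downward closed subset of $\NN^\nu$. Counting the pairs $(p,l)$ with $|p|=n+1$ in this subset, with weight $p_l$, gives $(n+1)H_S(n+1)\leq(n+\nu)H_S(n)$. Hence $H_S(n)\leq(n/j)^{\nu-1}H_S(j)$ for $n\geq j$, and
\begin{equation}\label{growth}
\sum_{n=j}^{4j-1}H_S(n)\leq\frac{4^\nu j}{\nu}\,H_S(j).
\end{equation}

For each $s$ of order $i$, choose a maximal factorization and write it as $2\nu p+p'$, with $p\in\NN^\nu$ and $0\leq p'_l<2\nu$ for all $l$. Let $f=p\cdot\bn$. Then $\ord(f)=|p|=(i-|p'|)/(2\nu)$ and $\ord(2\nu f)\leq i<2j$. By Lemma \ref{brouwer}, there is $l$ with $\ord(f+2jn_l)<4j$.

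Since $f$ and $p'$ determine $s$, some pair $(p',l)$ is shared by at least $H_S(i)/(\nu(2\nu)^\nu)$ distinct elements $f$, all of the same order. For these $f$ and for $j\leq m\leq2j$, the elements $f+mn_l$ have order in $[j,4j)$. They are distinct, because two elements of the same order cannot differ by a positive multiple of $n_l$. Comparing their number with \eqref{growth} gives the statement.
\end{proof}

\begin{theorem}\label{drop}
Let $K\geq2$ satisfy $2K<\nu$, and let $0<\rho<K^{\nu-3K}$. There is $c>0$ such that a positive proportion of the semigroups in $\cS_\nu(T)$ satisfy
\[
H_S(i)>\rho\,H_S(j)\qquad\text{for some } j>i\geq c\,T^{1/(\nu-1)}.
\]
Consequently, $K^{\nu-3K}\leq\rho_\nu\leq(8\nu)^\nu$, and $\rho_\nu=\nu^{(1+o(1))\nu}$ as $\nu\to\infty$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{family} with $r=\nu-2K$ and $D>\tau$, where $\tau=Ka+Kt+\nu$. For $n<a$ the conditions $u_l<a$ are vacuous, while for $n>Ka+Kt$ the terms with $m\geq t$ vanish. Hence, for fixed $t$ and $a\to\infty$,
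\[
\phi_L(a)\sim\binom{Kt+r-1}{r}\frac{a^K}{(K-1)!},\qquad
\phi_L(\tau)\sim\binom{t+r-1}{r}\frac{(Ka)^K}{(K-1)!}.
\]
As $t\to\infty$, the quotient of the right-hand sides tends to $K^{r-K}=K^{\nu-3K}$. So we can choose $t$, and then $a$, such that $\phi_L(a)>\rho\,\phi_L(\tau)$. The first assertion follows from Proposition \ref{transfer}, with $i=\lfloor aN'\rfloor$, $j=\lfloor\tau N'\rfloor$ and $\varepsilon$ small.

The upper bound is Proposition \ref{upper}. Finally, for $K=\lfloor\nu/\log\nu\rfloor$ we have $(\nu-3K)\log K=(1-o(1))\,\nu\log\nu$.
\end{proof}

\begin{remark}
We have $\rho_3=1$ by \cite{E}, and $\rho_\nu>1$ for $\nu\geq6$ by Theorem \ref{main}. For $\nu=4,5$, Proposition \ref{transfer} shows that a single lattice $L$ for which $\phi_L$ is not monotone would give a positive proportion of decreasing Hilbert functions. We do not know whether such a lattice exists.
\end{remark}

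\end{document}
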